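\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\m{\mathbb}
\def\mc{\mathcal}

\begin{document}
\title{A surface with canonical embedding of degree $63$ in $\m P^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth complex surface with $p_g=6$, $q=0$ and $K^2=63$ whose canonical map is an embedding into $\m P^5$. This is the largest possible degree, and answers a question of Catanese. The largest degree previously known was $24$.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth complex surface whose canonical map $\phi:S\to\m P^{p_g-1}$ is an embedding. If $p_g\le5$, then $S$ is a complete intersection of degree $5$, $8$ or $9$ (see \cite{Ca1,Ca2}). For $p_g=6$, the inequalities of Castelnuovo and of Bogomolov--Miyaoka--Yau give
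$$11\le K_S^2\le 9\chi(\mc O_S)\le 63.$$
Catanese asked for the maximal value of $K_S^2$ in this case \cite{Ca2,Ca3}.

Examples of degrees $11,\ldots,17$ are given in \cite{Ca1}, and G. and M. Kapustka \cite{KK} obtained degree $18$. Degree $24$ is reached by Catanese's bidouble coverings of the quadric \cite{Ca2} and by Cesarano's divisors in abelian threefolds \cite{Ce}. Catanese \cite{Ca3} has also found surfaces with $p_g=6$ whose canonical map is birational onto a surface of degree $56$, but these maps are not injective.

Here we show that the upper bound is attained.

\begin{theorem}\label{main}
There is a smooth complex projective surface $S$ with $p_g=6$, $q=0$ and $K_S^2=63$ whose canonical map is an embedding. Hence the maximal degree of a canonically embedded surface in $\m P^5$ is $63$.
\end{theorem}

It follows that $63$ is also the maximal degree of the canonical image of a surface with $p_g=6$, which is another question of \cite{Ca3}. We do not determine which intermediate degrees occur.

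The surface $S$ is an \'etale $\m Z/7$-covering of a fake projective plane with a $2$-adic uniformization. Each of the six nontrivial characters of the covering contributes one canonical section. We compute these sections modulo $2$ and deduce that they give an embedding in characteristic zero. No computer is needed.

Abelian \'etale coverings of fake projective planes were used by Yeung \cite{Ye} and Rito \cite{Ri} for canonical maps of degree $36$. Our lattice is a subgroup of Mumford's \cite{Mu}. The idea of allowing torsion in the uniformizing group is due to Allcock and Kato \cite{AK}. Reduction modulo $2$ was applied to line bundles on fake projective planes by Fakhruddin \cite{Fa}. The covering of degree $7$ is modelled on the first Drinfeld covering \cite{Dr}, and line bundles like ours were studied in dimension one by Junger \cite{Ju}.

\bigskip
\noindent{\bf Notation}

We write $\m Z_2$ for the $2$-adic integers, $k$ for an algebraic closure of $\m F_2$, and $W$ for the Witt ring of $k$. We identify an algebraic closure of $W[1/2]$ with $\m C$. The index $j$ is taken modulo $3$. In $\m F_2[x,y,z]$, let $e_1,e_2,e_3$ be the elementary symmetric polynomials and put
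$$\delta:=(x+y)(y+z)(z+x)=e_1e_2+e_3,\qquad w:=e_3+e_1^3,$$
$$m:=xy^2+yz^2+zx^2,\qquad \Delta:=e_1e_3\delta.$$
Thus $\Delta$ is the product of the seven nonzero linear forms. A transposition of the variables sends $m$ to $m+\delta$.

\section{$2$-adic uniformization}\label{unif}

Let $B$ be the blow-up of $\m P^2_{\m F_2}$ at its seven rational points, $H$ the class of a line and $E$ the sum of the exceptional curves. By the \emph{lines} of $B$ we mean the strict transforms of the seven rational lines; their sum has class $7H-3E$. Lines and exceptional curves meet in $21$ points, the \emph{flags}.

Let $\Omega$ be the complement of all $\m Q_2$-rational lines in the $2$-adic projective plane, and let $\mc B$ be the building of ${\rm PGL}_3(\m Q_2)$. Each vertex of $\mc B$ has a type in $\m Z/3$. We use the theory of Mustafin and Kurihara in the form given by Mumford.

\begin{theorem}[\cite{Mus,Ku,Mu}]\label{MKM}
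Let $\Gamma_0\subset{\rm PGL}_3(\m Q_2)$ be a discrete subgroup which preserves types and acts freely on $\mc B$, with $N<\infty$ orbits of vertices. There is a regular scheme $\mc Y$, projective and flat over $\m Z_2$, with an action of the normalizer of $\Gamma_0$, such that:
\begin{description}
\item{\rm(i)} the generic fibre is $\Omega/\Gamma_0$, a smooth geometrically connected surface with $K$ ample, $K^2=9N$, $\chi=N$ and $q=0$;
\item{\rm(ii)} the special fibre $Z$ is a reduced normal crossing divisor with dual complex $\mc B/\Gamma_0$. Its components are copies of $B$, on which the stabilizer of a vertex acts through ${\rm PGL}_3(\m F_2)$. Each double curve is a line on one component and an exceptional curve on the other.
\end{description}
\end{theorem}

Write $Z=Z_0+Z_1+Z_2$ according to types. We number the types so that the curves in $Z_{j-1}\cap Z_j$ are exceptional on $Z_j$, and call them the \emph{curves of type $j$}.

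\begin{proposition}\label{bundles}
Let $G$ be a group acting on $\mc Y$ and preserving each $Z_j$. There are $G$-linearized line bundles $M(d)$ on $\mc Y$, multiplicative in $d=(d_0,d_1,d_2)\in\m Z^3$, of degree $d_j$ on the curves of type $j$. On a component of $Z_j$ the class of $M(d)$ is
$$(d_{j+1}+3d_j)H-d_jE.$$
There are equivariant isomorphisms $\omega_{\mc Y/\m Z_2}\cong M(1,1,1)$ and $\mc O(Z_j)\cong M(d)$, where $(d_j,d_{j+1},d_{j+2})=(-2,-1,3)$.
\end{proposition}

\begin{proof}
The stated classes have matching degrees on the double curves. Since $\m F_2^*=1$, the gluing isomorphisms are unique and compatible at the triple points. So the bundles exist on $Z$, uniquely up to unique isomorphism.

The degrees of $\omega$ and $\mc O(Z_j)$ follow from adjunction and from $\mc O(Z)\cong\mc O$. They generate a subgroup of index $21$ in $\m Z^3$. So each of our bundles on $Z$ is a $21$st root of the restriction of a product of powers of $\omega$ and the $\mc O(Z_j)$. Roots of odd order extend uniquely to the infinitesimal neighbourhoods of $Z$, and hence to $\mc Y$ by Grothendieck's existence theorem. They have no nontrivial automorphisms, because $\mu_{21}(\m Z_2)=1$. This uniqueness gives the linearizations and the required isomorphisms.
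\end{proof}

A section of $M(d)$ is said to have \emph{degree} $d$. Let $\pi_j$ be the invariant section with divisor $Z_j$, normalized so that
$$\pi_0\pi_1\pi_2=2.$$
Again because $\m F_2^*=1$, every $\m F_2$-automorphism of a component or of a double curve of $Z$ lifts uniquely to the restriction of each $M(d)$.

\section{The construction}

\noindent{\bf Step 1} (Construction)\\
Let $\zeta$ be a primitive $7$th root of unity. Consider on $\m Q(\zeta)$ the hermitian form ${\rm Tr}_{\m Q(\zeta)/\m Q(\sqrt{-7})}(x\bar y)$, and let $\Gamma\subset{\rm PGL}_3(\m Q_2)$ be the projective unitary group of $\m Z[\zeta,1/2]$. We need the following facts from \cite{Mu} (see also \cite{AK}):
\begin{description}
\item{$\cdot$} $\Gamma$ is discrete and transitive on the vertices of $\mc B$;
\item{$\cdot$} the stabilizer of a vertex $v_0$ is the group $F$ of order $21$ generated by multiplication by $\zeta$ and by the automorphism $\zeta\mapsto\zeta^2$;
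\item{$\cdot$} the action on the radical of the form modulo $\sqrt{-7}$ gives a surjection $r:\Gamma\to{\rm PSL}_2(\m F_7)$, which is injective on $F$.
\end{description}
The group $F$ acts on the link of $v_0$ as $\m F_8^*\rtimes{\rm Gal}(\m F_8/\m F_2)$, hence simply transitively on the flags. We may assume that $r(F)$ is the stabilizer of $\infty\in\m P^1(\m F_7)$.

The subgroup $\Gamma^+$ which preserves types is normal of index $3$, so it also surjects onto ${\rm PSL}_2(\m F_7)$. The kernel $\Gamma_0$ of $r|_{\Gamma^+}$ acts freely on $\mc B$. Let $\mc Y$ be the corresponding scheme and $Y:=\mc Y_{\m C}$.

Give the vertex $\gamma v_0$ the \emph{label} $r(\gamma)\infty$. Adjacent vertices have different labels: otherwise, since $\Gamma$ is transitive on edges, all labels would be equal. It follows that $\mc B/\Gamma_0$ has $24$ vertices, one for each type and label, and that its $168$ triangles form one ${\rm PSL}_2(\m F_7)$-orbit of triples of labels, ordered by type. After changing the sign of the coordinate if necessary, this is the orbit containing the triples
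$$(\infty,a,b),\qquad b-a\in\{1,2,4\}.$$
It is stable under cyclic permutation of the entries. Hence \emph{all the arguments below remain valid after a cyclic shift of the index $j$}.

Let $G\subset{\rm PSL}_2(\m F_7)$ be the stabilizer of the partition $\{\infty,1,2,4\}\cup\{0,3,5,6\}$. It contains
$$\theta(\xi):=2\xi,\qquad \gamma_0(\xi):=-1/\xi,\qquad \gamma_1(\xi):=(\xi+2)/(\xi-1).$$
So $G$ is transitive on the labels, the stabilizer of $\infty$ is $\langle\theta\rangle$, and $|G|=24$.

The action of $G$ on $Y$ is free. Indeed, suppose that $1\ne\gamma\in\Gamma^+$ fixes a point of $\Omega$ and $r(\gamma)\in G$. Then $\gamma$ fixes a point, hence a vertex, of $\mc B$. So it is conjugate to an element of order $3$ of $F$, represented by a matrix with characteristic polynomial $(\xi-1)(\xi^2+\xi+1)$. All fixed points of such a matrix lie on rational lines, a contradiction. By Theorem \ref{MKM}, the surface
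$$X:=Y/G$$
is smooth, with $K_X$ ample, $K_X^2=9$ and $p_g=q=0$.

The group $G$ has seven orbits of triple points on $Z$. They correspond to the orbits of flags on one component under its stabilizer, which has order $3$. We show in the Appendix that each component has coordinates $x,y,z$, cyclically permuted by this stabilizer, with the following property. Number the orbits of flags as in the table below (whose last two columns are computed in Step 3). Then a triple point which lies in the orbit $i$ on $Z_j$ lies in the orbit $\sigma(i)$ on $Z_{j+1}$, where
$$\sigma:=(1\,2\,3)(4\,5\,6).$$
\begin{equation}\label{flags}
\begin{array}{c|cc|ccc|ccc}
\text{orbit on }Z_0&\text{point}&\text{line}&f_0&f_1&f_2&g_0&g_1&g_2\\ \hline
1&(1:1:0)&x+y+z&0&1&1&1&1&0\\
2&(1:1:1)&x+y&1&1&0&1&0&1\\
3&(0:0:1)&x&1&0&1&0&1&1\\
4&(1:1:0)&x+y&0&1&1&1&0&0\\
5&(0:0:1)&x+y&1&1&0&0&0&1\\
6&(0:0:1)&y&1&0&1&0&1&0\\
7&(1:1:0)&z&0&0&0&1&1&1
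\end{array}
\end{equation}

\medskip
\noindent{\bf Step 2} (Invariants)\\
The bundles $M(d)$ descend to $X$, where the $\mc O(Z_j)$ become trivial. The degrees of the $\pi_j$ generate a subgroup of index $7$ in $\{d_0+d_1+d_2=0\}$, namely the kernel of $d\mapsto d_0+4d_1+2d_2 \bmod 7$. So the class $\tau\in{\rm Pic}(X)$ of $M(-1,0,1)$ satisfies $7\tau=0$.

We have $\tau\ne0$. Otherwise $M(-1,0,1)\cong\mc O(D)$ with $D$ supported on $Z$. Then $7D$ differs from a combination of the $Z_j$ by a vertical principal divisor, that is, by a multiple of $Z$. So $D$ is an integral combination of the $Z_j$, which is impossible for the degree $(-1,0,1)$.

Let $S\to X$ be the connected \'etale $\m Z/7$-covering defined by $\tau$. Then
$$K_S^2=63,\qquad\chi(\mc O_S)=7,\qquad H^0(K_S)=\bigoplus_{i=1}^6H^0(K_X+i\tau).$$
The six classes $K_X+i\tau$ are given by the cyclic shifts of the degrees $(0,1,2)$ and $(3,0,0)$. By Riemann--Roch each has $h^0\ge1$, since $h^2(K_X+i\tau)=h^0(-i\tau)=0$. For an upper bound we use the injection
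\begin{equation}\label{inj}
H^0(\mc Y,M(d))^G\otimes\m F_2\hookrightarrow H^0(Z,M(d))^G.
\end{equation}

\begin{lemma}\label{sections}
{\rm(i)} There is at most one nonzero invariant section of degree $(0,1,2)$ on $Z$. It equals $e_1$ on the components of $Z_0$.

{\rm(ii)} There is at most one nonzero invariant section of degree $(3,0,0)$ on $Z$. It vanishes on $Z_1$ and equals $\delta$ on the components of $Z_2$.
\end{lemma}

\begin{proof}
(i) The classes on $Z_0,Z_1,Z_2$ are $H$, $5H-E$, $6H-2E$. The only nonzero invariant linear form is $e_1$. A section which vanishes on $Z_0$ vanishes at all triple points, hence on all double curves. It is then zero, because $\Delta$ has degree $7$.

(ii) The classes on $Z_0,Z_1,Z_2$ are $9H-3E$, $0$, $3H$. The space $H^0(3H-E)$ has dimension $3$, and its nonzero elements are the seven products of three concurrent lines. They have no common zero at a flag, and $\delta$ is the only invariant one.

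We first define two auxiliary sections. Let $V:=H^0(H)$ on a component of $Z_2$, and $V:=H^0(3H-E)$ on a component of $Z_0$. An element $\gamma\in{\rm PSL}_2(\m F_7)$ of order $7$ which stabilizes the component acts irreducibly on $V$. So $V\otimes\m F_8$ has a basis of three Frobenius-conjugate eigenvectors, with eigenvalues $\alpha,\alpha^2,\alpha^4$. None of them vanishes at a flag, since then all three would. Their product, up to a scalar, is defined over $\m F_2$. In this way we get ${\rm PSL}_2(\m F_7)$-invariant sections $n_2$ on $Z_2$ and $n_0$ on $Z_0$, of degree $(3,0,0)$, which vanish at no triple point.

We claim that $n_0\ne n_2$ on every curve $C$ of type $0$. We may assume that the two components through $C$ have labels $\infty$ and $0$, so that $\theta$ acts on $C$. On either component, the three eigenvectors each have one zero on $C$. These zeros are not rational, and Frobenius permutes them cyclically. The element $\theta$ permutes them as Frobenius does if $\theta^{-1}\gamma\theta=\gamma^2$, and in the opposite direction if $\theta^{-1}\gamma\theta=\gamma^4$. The first case holds for $\gamma(\xi)=\xi/(\xi+1)$, which fixes $0$, and the second for $\gamma(\xi)=\xi+1$, which fixes $\infty$. So $n_0$ and $n_2$ have different zero sets on $C$.

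Now let $h$ be an invariant section, and suppose that $h=1$ on $Z_1$. On each component of $Z_2$, the difference $h-n_2$ is an invariant cubic through the seven points, so it is $0$ or $\delta$. Hence $h\ne n_2$ on exactly $0$ or $4$ of its seven curves of type $0$. By transitivity the same count holds on each component of $Z_0$. There are only two binary cubic forms over $\m F_2$ without rational zeros. So, by the claim, $h\ne n_0$ on exactly $7$ or $3$ exceptional curves of a component of $Z_0$.

On the other hand, $h-n_0$ vanishes on the seven lines of this component, so it is $\Delta$ times a quadratic form. By Chevalley--Warning, a ternary quadratic form is nonzero at an even number of points of $\m F_2^3$. This is a contradiction.

Thus $h=0$ on $Z_1$, and $h$ is $0$ or $\delta$ on $Z_2$. If it is $0$, then on $Z_0$ it is $\Delta$ times a quadratic form vanishing at all seven points, so $h=0$.
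\end{proof}

By (\ref{inj}), each of the six modules $H^0(\mc Y,M(d))^G$ has rank one. Therefore
$$p_g(S)=6,\qquad q(S)=0.$$

\medskip
\noindent{\bf Step 3} (The canonical system)\\
Let $f_0$ generate $H^0(\mc Y,M(0,1,2))^G$. By Lemma \ref{sections}, a generator of $H^0(\mc Y,M(3,0,0))^G$ has the form $\pi_1g_0$. Shifting indices, we get a basis $f_j,g_j$ of $H^0(K_S)$. The degrees are as follows.
$$\begin{array}{c|ccc}
j&0&1&2\\ \hline
f_j&(0,1,2)&(2,0,1)&(1,2,0)\\
g_j&(0,2,1)&(1,0,2)&(2,1,0)\\
\pi_j&(-2,-1,3)&(3,-2,-1)&(-1,3,-2)
\end{array}$$

On $Z_j$ we have $f_j=e_1\in H^0(H)$ and $g_{j+1}=\delta\in H^0(3H-E)$. The first is nonzero exactly at the flags in the orbits $2,3,5,6$, and the second at those in the orbits $1,3,6,7$. Applying $\sigma$ gives the values in (\ref{flags}).

The six sections have degree at most $2$ on each double curve, so these values determine them there. They are then determined on each component up to multiples of $\Delta$. On a component of $Z_j$ we get
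\begin{equation}\label{polys}
\begin{array}{lll}
f_j=e_1,& f_{j+1}=e_3w,& f_{j+2}=e_2w,\\[2pt]
g_j=e_2,& g_{j+1}=\delta,& g_{j+2}=e_1\delta m+e_1^2e_3(e_1^2+e_2)+\epsilon_j\Delta,
\end{array}
\end{equation}
because these polynomials have the required multiplicities and values (see the Appendix). We will not need to know the constants $\epsilon_j\in\m F_2$. Note the following consequence.
\begin{description}
\item{$(*)$} On a component of $Z_j$, a transposition of the coordinates adds $e_1\delta^2$ to $g_{j+2}$. It fixes the other five sections and $\pi_0,\pi_1,\pi_2$.
\end{description}

Let $\mc P:={\rm Spec}\bigoplus_dM(d)$. This is a $G$-equivariant torsor over $\mc Y$ under $T:=\m G_m^3$, and a section of degree $d$ is a function of weight $d$ on $\mc P$. Define
$$\Phi:=(\pi_0,\pi_1,\pi_2,f_0,f_1,f_2,g_0,g_1,g_2):\mc P\longrightarrow\m A^9.$$

Up to $G$ there are three curves of type $0$: the exceptional curves $C_1,C_2,C_3$ over $(1:1:1)$, $(1:1:0)$, $(0:0:1)$ on a component of $Z_0$. On each of them let $a,b,c=a+b$ be the linear forms vanishing at the triple points. We take these points in the orbits $1,4,7$, in this order, on $C_2$, and in the orbits $5,3,6$ on $C_3$. Over $C_i$ the torsor is $(\m A^2\setminus0)\times\m G_m^2$, with coordinates $(a,b,s,t)$. A section of degree $d$ is a form of degree $d_0$ times $s^{d_1}t^{d_2}$. With $Q:=a^2+ab+b^2$, table (\ref{flags}) gives
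\begin{equation}\label{curves}
\begin{array}{c|cccccc}
&f_0&f_1&f_2&g_0&g_1&g_2\\ \hline
C_1&st^2&Qt&0&s^2t&0&Qs\\
C_2&0&c^2t&cs^2&s^2t&bt^2&abs\\
C_3&st^2&bct&as^2&0&at^2&c^2s
\end{array}
\end{equation}
In all three cases $\pi_0=\pi_2=0$ and $\pi_1=abc\,s^{-2}t^{-1}$.

\bigskip
\noindent{\bf Step 4} (The canonical map)\\
We embed $\mu_3$ diagonally in $T$.

\begin{proposition}\label{key}
The functions $f_j,g_j$ have no common zero on $\mc P_{\m C}$. The map $\Phi_{\m C}$ is unramified, and its nonempty fibres are the orbits of $G\times\mu_3$.
\end{proposition}

The proof takes the rest of this step. We extend scalars to $W$. Call a point of $\mc P(\m C)$ \emph{integral} if it is defined over the ring of integers of a finite extension of $W[1/2]$. Since $\mc Y$ is proper, every $T$-orbit contains an integral point.

Let $p\in\mc P(k)$. Up to $G$ and a shift of indices, $p$ lies over one of the loci below, where $C_i^\circ$ is $C_i$ without its triple points. In each case we write $\kappa:=(1,1,1)$ as a positive combination of degrees $[h]$ of coordinates $h$ of $\Phi$ with $h(p)\neq 0$.
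$$\begin{array}{l|l}
Z_0\setminus(Z_1\cup Z_2)&7\kappa=7[f_0]+3[\pi_1]+2[\pi_2]\\
C_1^\circ&3\kappa=[f_0]+2[g_0]+[\pi_1]\\
C_2^\circ,\text{ or orbit }7&3\kappa=[g_0]+[g_1]+[g_2]\\
C_3^\circ&3\kappa=[f_0]+[f_1]+[f_2]\\
\text{orbit }3&4\kappa=[f_0]+[f_2]+[g_1]+[g_2]\\
\text{orbit }6&2\kappa=[f_2]+[g_1]
\end{array}$$
In particular the $f_j,g_j$ have no common zero. The degrees in each row span $\m Q^3$, except in the last one.

Let $P,P'$ be integral points with reductions $p,p'$, and suppose that $\Phi(P')=\Phi(\ell P)$ with $\ell\in T(\m C)$. We claim that the valuation $\nu\in\m Q^3$ of $\ell$ is zero. We have $\nu\cdot[h]\ge0$ if $h(p)\ne0$, and $\nu\cdot[h]\le0$ if $h(p')\ne0$. Hence $\nu\cdot\kappa=0$, and $\nu$ is orthogonal to all the degrees in the rows of $p$ and $p'$. This gives $\nu=0$ unless both rows are shifts of the last one. Two different shifts of that row together span $\m Q^3$. If the shifts are equal, say trivial, then $f_0$ is nonzero at both points. So $\nu\cdot[f_0]=0$ as well, and again $\nu=0$.

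Therefore it suffices to consider integral points $P,P'$ with $\Phi(P)=\Phi(P')$, and to prove:
\begin{description}
\item{(A)} $p'\in(G\times\mu_3)p$;
\item{(B)} $\Phi_{\m C}$ is unramified at $P$, and $p=p'$ implies $P=P'$.
\end{description}
Statement (B) is automatic when $\Phi$ is unramified at $p$. By (\ref{flags}) and (\ref{curves}), the vanishing of the coordinates of $\Phi$ distinguishes the $G$-orbits of strata of $Z$. So we may assume that $p$ and $p'$ lie over the same stratum.

\medskip
\noindent{\it Case 1: a smooth point of $Z$, on $Z_0$.}
Here the torsor has coordinates $(x,y,z,\varepsilon,\eta)$ with $\Delta\varepsilon\eta\ne0$. A section of degree $d$, given by a polynomial $R$, is the function $R\varepsilon^{-d_0}\eta^{d_2}$. Acting by $T$, we may restrict to the slice $\pi_1=\pi_2=1$, that is, $\varepsilon=\eta^2$ and $\Delta=\eta^7$. Dividing $x,y,z$ by $\eta$ identifies the slice with $\{\Delta=1\}\times\m G_m$, and our six functions become $\eta^3$ times the polynomials (\ref{polys}).

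Lemma \ref{affine} in the Appendix shows that these polynomials define an unramified map $\{\Delta=1\}\to\m P^5$ whose fibres are the orbits of the cyclic permutation. This gives (A) and (B).

\medskip
\noindent{\it Case 2: a point of $C_2^\circ$.}
Write $s'=\lambda s$. Comparing $g_0,f_2,g_1$ gives $t'=\lambda^{-2}t$, $c'=\lambda^{-2}c$ and $b'=\lambda^4b$. Then $f_1$ gives $\lambda^6=1$. Hence $\lambda^3=1$ and $p'=\lambda p$. The differentials of $g_0,f_2,g_1,g_2$ are independent, so $\Phi$ is unramified at $p$.

\medskip
\noindent{\it Case 3: a point of $C_1^\circ$.}
The Jacobian of $(Q,abc)$ is $abc\ne0$. So $\pi_0,\pi_2,\pi_1,f_0,g_0,f_1$, minus constants, form a regular system of parameters at $p$. This gives (B).

Comparing $f_0,g_0$ and acting by $\mu_3$, we may assume that $(s',t')=(s,t)$. Since $Q$ and $abc$ are the elementary symmetric functions of degrees $2$ and $3$ in $a,b,c$, the triple $(a',b',c')$ is a permutation of $(a,b,c)$. Even permutations are induced by $G$.

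Suppose that the permutation is odd. It is induced by a transposition of the coordinates on the component of $Z_0$ through $C_1$. It is also induced by a transposition on the component of $Z_2$, where $C_1$ is the line $e_1=0$. Let $\iota$ be the isomorphism between the formal neighbourhoods of $p$ and $p'$ which preserves the six parameters above, so that $\iota(P)=P'$. By $(*)$, it restricts to the two transpositions. So $\iota^*g_1-g_1$ is zero modulo $\pi_0$, and modulo $\pi_2$ it is $e_1\delta^2$, which is $\pi_0$ times a unit. Hence $\iota^*g_1-g_1$ is itself $\pi_0$ times a unit. Since $\pi_0(P)\ne0$, this contradicts $g_1(P')=g_1(P)$.

\medskip
\noindent{\it Case 4: a triple point in the orbit $7$.}
The fibre of $\mc P$ is a copy of $T$, on which $(g_0,g_1,g_2)$ is an isogeny of degree $9$. So $\Phi$ is unramified at $p$. Moreover $p'=\ell p$, where $\ell=(\lambda,\lambda^7,\lambda^4)$ with $\lambda\in\mu_9(W)$. The element $\ell$ multiplies each $\pi_j$ by $\lambda^3$ and each $f_j$ by $\lambda^6$.

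After a shift of indices, $\pi_1(P)$ has the smallest valuation among the $\pi_j(P)$. The row $C_2$ of (\ref{curves}) and its shifts show that, near $p$,
$$f_2=\pi_0h_0+\pi_1h_1+\pi_2h_2,\qquad h_1(p)\ne0,\quad h_0(p)=h_2(p)=0.$$
So the values of $f_2/\pi_1$ at $P$ and at $\ell^{-1}P'$ both reduce to $h_1(p)$. Their ratio is $\lambda^3$. Hence $\lambda^3=1$ and $\ell\in\mu_3$.

\medskip
\noindent{\it Case 5: a point of $C_3$ with $a\ne0$.}
This covers $C_3^\circ$ and the orbits $3$ and $6$, so it is the last case.

On $C_3^\circ$, write $t'=\lambda t$. Comparing $f_0,f_2,g_1$ gives $s'=\lambda^{-2}s$ and $a'=\lambda^4a=\lambda^{-2}a$. So $\lambda^3=1$, and then $g_2$ gives $c'=\lambda c$. At the two triple points, the degrees of the nonzero functions $f_0,f_2,g_1$ have determinant $\pm6$. So $p$ and $p'$ differ by a $k$-point of a subgroup scheme of $T$ of order $6$, that is, by an element of $\mu_3$. This proves (A).

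Here $\Phi$ is ramified at $p$, and (B) needs an argument. Let $R$ be the completed local ring of $\mc P$ at $p$. Let $R_0$ be the completed local ring of
$${\rm Spec}\ W[\pi_0,\pi_1,\pi_2,f_0,f_2]/(\pi_0\pi_1\pi_2-2)$$
at the image of $p$. These rings are regular, of dimensions $6$ and $5$. By (\ref{curves}), the closed fibre of $R$ over $R_0$ is $k[[u]]$, where
\begin{equation}\label{fibre}
\begin{array}{ll}
t=t(p)(1+u),& s=s(p)(1+u)^{-2},\\[2pt]
a=a(p)(1+u)^4,& bc=(bc)(p)(1+u)^{-7}.
\end{array}
\end{equation}
Lifting $u$, we get $R=R_0[[u]]$. For $h\in R$ put
$$\nabla h:=\frac{h(u')-h(u)}{u'-u}\in R':=R_0[[u,u']],$$
and let $J\subset R'$ be the ideal generated by $\nabla f_1,\nabla g_0,\nabla g_1,\nabla g_2$. \emph{It suffices to show that $2\in J$.} Indeed, two distinct points $P,P'$ with reduction $p$ and the same image would give a zero of $J$ in characteristic zero. So would a ramification point $P$, with $u'=u$.

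Put $\alpha:=\nabla g_0$. Since $g_0$ vanishes over $C_3$, we can write $g_0=\pi_2h_2+\pi_0h_0$. On $Z_0$ we have $g_0=e_2$, which is smooth at $(0:0:1)$ with tangent $x+y$. So $h_2=as^{-1}t^3$ over $C_3$. On the fibre (\ref{fibre}) this is a nonzero constant times $(1+u)^9$. Hence
\begin{equation}\label{alpha}
\alpha=\pi_2\cdot{\rm unit}+\pi_0\nabla h_0.
\end{equation}

On the component of $Z_2$ through $C_3$ we may take $C_3$ to be the line $x=y$. The transposition $\iota$ of $x$ and $y$ is the identity over $C_3$, and acts nontrivially on the domain $R/(\pi_2)$. By $(*)$ it is an $R_0$-automorphism. Its graph has ideal
$$I_2=(\pi_2,\,u'-\tilde u)\subset R',$$
where $\tilde u\in R$ lifts $\iota^*u$. For all $h\in R$,
\begin{equation}\label{graph}
(\iota^*u-u)\nabla h\equiv\iota^*h-h\pmod{I_2}.
\end{equation}
So $(*)$ gives $\nabla f_1,\alpha,\nabla g_2\in I_2$. Write $\alpha=\pi_2v_1+(u'-\tilde u)v_2$. Reducing modulo $(\pi_0,\pi_2)$ shows that $v_2\in(\pi_0,\pi_2)$. Comparing linear terms with (\ref{alpha}) then shows that $v_1$ is a unit. Therefore $I_2=(\alpha,u'-\tilde u)$.

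Suppose that $c(p)\ne0$. Let $h:=f_1$ if $b(p)\ne0$, and $h:=g_2$ if $b(p)=0$. On the fibre (\ref{fibre}),
$$h=h(p)(1+u)^{\mp6}=h(p)(1+u^2+\cdots),\qquad h(p)\ne0.$$
So the image of $\nabla h$ in $k[[u,u']]$ has linear term $h(p)(u'-u)$, while the image of $\alpha$ is zero. Since $\nabla h\in(\alpha,u'-\tilde u)$, it follows that $(\alpha,\nabla h)=I_2$. Hence $\pi_2\in J$, and $2\in J$.

Finally suppose that $c(p)=0$, so that $p$ lies over the orbit $6$. Put $\beta:=\nabla g_1$. On the fibre $g_1=g_1(p)(1+u)^6$. Together with (\ref{alpha}), this shows that $\alpha,\beta,\pi_0,\pi_1$ are part of a regular system of parameters of $R'$. We locate $\nabla f_1$ using the components of $Z_2$ and $Z_1$ and the curve $C_3$.
\begin{description}
\item{$\cdot$} On $Z_2$ the flag is in the orbit $5$, where the section $e_1\delta^2$ of $7H-2E$ is $\pi_0^2$ times a unit. In (\ref{graph}) for $h=g_1$, neither factor on the left is a unit. So $\beta-v\pi_0\in I_2$ for some unit $v$. The ideals $(\alpha,\beta-v\pi_0)\subset I_2$ are both prime of height $2$, hence equal. Thus
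$$\nabla f_1\equiv(\beta-v\pi_0)\,\psi\pmod\alpha$$
for some $\psi\in R'$.
\item{$\cdot$} On $Z_1$ the flag is in the orbit $4$, so it is also fixed by a transposition. By $(*)$ and the analogue of (\ref{graph}), the ideal of the graph of this transposition contains $\pi_1$, $\beta$ and $\nabla f_1$. Being prime of height $2$, it equals $(\pi_1,\beta)$. The prime ideal $(\alpha,\beta,\pi_1)$ thus contains $\nabla f_1$ but not $\beta-v\pi_0$. So $\psi\equiv\pi_1\psi'\pmod{\alpha,\beta}$ for some $\psi'$.
\item{$\cdot$} Modulo $(\alpha,\pi_0)=(\pi_0,\pi_2)$, table (\ref{curves}) gives $f_1g_1=\pi_1f_0^2$. Hence $g_1(u')\nabla f_1+f_1(u)\beta=0$, and $\nabla f_1$ is $\pi_1\beta$ times a unit. So $\psi$ is $\pi_1$ times a unit modulo $(\alpha,\pi_0)$, and $\psi'$ is a unit.
\end{description}
Therefore $\nabla f_1\equiv\pi_0\pi_1\cdot{\rm unit}\pmod{\alpha,\beta}$. This gives $2\in J$ and proves Proposition \ref{key}.

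\bigskip
\noindent{\bf Step 5} (Conclusion)\\
Let $U\subset\mc P_{\m C}/G$ be given by $\pi_0=\pi_1=1$. It is a torsor over $X$ under the subgroup of $T$ with character group
$$\m Z^3/\langle[\pi_0],[\pi_1]\rangle\cong\m Z\oplus\m Z/7.$$
The identity component of this subgroup is the diagonal $\m G_m$, and the torsion characters give the multiples of $\tau$. Hence $U/\m G_m=S$.

The six functions $f_j,g_j$ have weight $3$ under $\m G_m$, and the canonical map $\phi$ of $S$ is induced by
$$(f_0,f_1,f_2,g_0,g_1,g_2):U/\mu_3\longrightarrow\m C^6\setminus\{0\}.$$
By Proposition \ref{key}, this map is well defined, injective and unramified. It is equivariant for the free actions of $\m G_m/\mu_3\cong\m G_m$ on both sides. So $\phi:S\to\m P^5$ is injective and unramified, hence an embedding. Its degree is $K_S^2=63$, and Theorem \ref{main} is proved.

\begin{remark}
Every canonically embedded surface of degree $63$ in $\m P^5$ has $K^2=9\chi$. By Yau's theorem it is a ball quotient, hence rigid.
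\end{remark}

\appendix
\section*{Appendix}

First we compute the permutation $\sigma$ of Step 1. On a component with label $\infty$, the flag of the triangle $(\infty,a,b)$ consists of the line with label $a$ and the point with label $b$. The element $\theta$ fixes the line $a=0$ and the point $b=0$. The points on the fixed line are $b=1,2,4$, and the lines through the fixed point are $a=3,5,6$.

Choose coordinates in which $\theta$ is a cyclic permutation, and transport them to the other components of the same type by $G$. The fixed line is $x+y+z=0$ and the fixed point is $(1:1:1)$. After exchanging $x$ and $y$ if necessary, which exchanges the orbits $3$ and $6$, the orbits are represented by the pairs in the second row below.
$$\begin{array}{c|ccccccc}
\text{orbit}&1&2&3&4&5&6&7\\ \hline
(a,b)&(0,1)&(6,0)&(1,5)&(6,1)&(6,3)&(1,3)&(1,2)\\
(\gamma b,\gamma\infty)&(6,0)&(1,5)&(0,1)&(3,5)&(4,5)&(6,1)&(4,1)
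\end{array}$$
From the next component the same triangle is seen as $(a,b,\infty)$. We move $a$ to $\infty$ by $\gamma=\gamma_0,\gamma_1,\gamma_1\gamma_0$ for $a=0,1,6$, respectively, and get the last row. Up to multiplication by powers of $2$, its entries lie in the orbits $2,3,1,5,6,4,7$, as stated.

\medskip
Next we check (\ref{polys}), for $j=0$.
\begin{description}
\item{$\cdot$} At $(1:1:1)$ the polynomials $e_1,e_2,e_3,m$ are units, $\delta$ has order $3$, and $w$ and $e_1^2+e_2$ have initial form $Q(x+z,y+z)$.
\item{$\cdot$} At $(1:1:0)$ the polynomials $e_2,m$ are units, $e_3$ and $w$ have initial form $z$, and $\delta$ has initial form $x+y$.
\item{$\cdot$} At $(0:0:1)$ the polynomials $e_1,w$ are units, and $e_2,\delta,e_3,m$ have initial forms $x+y$, $x+y$, $xy$, $y$.
\end{description}
So the six polynomials have at least the required multiplicities, and their restrictions to the exceptional curves are
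$$\begin{array}{c|cccccc}
&f_0&f_1&f_2&g_0&g_1&g_2\\ \hline
(1:1:1)&1&Q&0&1&0&Q\\
(1:1:0)&0&z^2&z&1&x+y&(x+y+z)(x+y)\\
(0:0:1)&1&xy&x+y&0&x+y&y^2
\end{array}$$
This agrees with (\ref{flags}).

\medskip
It remains to prove the statement used in Case 1.

\begin{lemma}\label{affine}
For either value of $\epsilon_j$, the polynomials {\rm(\ref{polys})} define an unramified map from the surface $\{\Delta=1\}\subset\m A^3_k$ to $\m P^5_k$. Its nonempty fibres are the orbits of the cyclic permutation of $x,y,z$.
\end{lemma}

\begin{proof}
Take $j=0$. A tangent vector in the kernel satisfies $de_1=\rho e_1$, $de_2=\rho e_2$ and $d\delta=\rho\delta$ for some $\rho\in k$. From $d\Delta=0$ we get $de_3=0$. Then $d\delta=d(e_1e_2+e_3)=0$, so $\rho=0$. The Jacobian of $(e_1,e_2,e_3)$ is $\delta\ne0$, hence the vector is zero.

Now suppose that the six values at a second point, marked by primes, are $\lambda$ times those at a first point. Then $e_1'=\lambda e_1$, $e_2'=\lambda e_2$ and $\delta'=\lambda\delta$, and $\Delta=1$ gives $e_3'=\lambda^{-2}e_3$. Comparing $f_1=e_3^2+e_1^3e_3$ gives $\lambda^5=1$.

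If $\lambda=1$, the points differ by a permutation of the coordinates. This permutation is even, since an odd one changes $g_2$ by $e_1\delta^2\ne0$.

Assume that $\lambda\ne1$. The equation $\delta'=\lambda\delta$ gives $e_1e_2=(1+\lambda)e_3$, so $e_2\ne0$ and $\delta=\lambda e_3$. Since $w'=\lambda^3w$, comparing $f_2=e_2w$ gives $w=0$, that is, $e_1^3=e_3$. Put $\mu:=m/e_3$ and $n:=1+\epsilon_0\in\m F_2$. Then
$$g_2=\frac{g_2}{\Delta}=\mu+\frac{e_1^3+e_1e_2}{\delta}+\epsilon_0=\mu+n.$$
The same holds at the second point, with $\lambda^{-1}$ in place of $\lambda$. Hence
$$\mu'=\lambda\mu+n(1+\lambda).$$
The identity $m(m+\delta)=e_2^3+e_1^3e_3+e_3^2$ gives
$$\mu^2+\lambda\mu=(1+\lambda)^3,\qquad \mu'^2+\lambda^{-1}\mu'=\lambda^2(1+\lambda)^3.$$
Substituting $\mu'$ in the second equation and using the first, we get $(1+\lambda^3)(\mu+n\lambda^{-1})=0$. So $\mu=n\lambda^{-1}$, and the first equation becomes
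$$n(1+\lambda^3)=1+\lambda+\lambda^2+\lambda^3.$$
For $n=0$ this says $(1+\lambda)^3=0$, and for $n=1$ it says $\lambda+\lambda^2=0$. Both contradict $\lambda\ne0,1$.
\end{proof}

\begin{thebibliography}{Mus}

\bibitem[AK]{AK} D. Allcock and F. Kato, \emph{A fake plane via 2-adic uniformization with torsion}, arXiv:1411.1140.

\bibitem[Ca1]{Ca1} F. Catanese, \emph{Homological algebra and algebraic surfaces}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1 (1997), 3--56.

\bibitem[Ca2]{Ca2} F. Catanese, \emph{Canonical surfaces of higher degree}, arXiv:1602.01514.

\bibitem[Ca3]{Ca3} F. Catanese, \emph{On the canonical map of some surfaces isogenous to a product}, arXiv:1704.01100.

\bibitem[Ce]{Ce} L. Cesarano, \emph{Very ampleness of the canonical bundle of surfaces of type $(1,2,2)$ on abelian threefolds}, arXiv:1808.05302.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Coverings of $p$-adic symmetric domains}, Funct. Anal. Appl. 10 (1976), 107--115.

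\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Exceptional collections on 2-adically uniformised fake projective planes}, arXiv:1310.3020.

\bibitem[Ju]{Ju} D. Junger, \emph{Cohomologie mod $p$ des fibr\'es en droites \'equivariants sur le demi-plan de Drinfeld}, arXiv:2306.09007.

\bibitem[KK]{KK} G. Kapustka and M. Kapustka, \emph{Bilinkage in codimension 3 and canonical surfaces of degree 18 in $\m P^5$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016).

\bibitem[Ku]{Ku} A. Kurihara, \emph{Construction of $p$-adic unit balls and the Hirzebruch proportionality}, Amer. J. Math. 102 (1980), 565--648.

\bibitem[Mu]{Mu} D. Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

\bibitem[Mus]{Mus} G. A. Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sbornik 34 (1978), 187--214.

\bibitem[Ri]{Ri} C. Rito, \emph{Surfaces with canonical map of maximum degree}, arXiv:1903.03017.

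\bibitem[Ye]{Ye} S.-K. Yeung, \emph{A surface of maximal canonical degree}, arXiv:1510.06622.

\end{thebibliography}

\end{document}
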